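\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist{itemsep=0.25em,topsep=0.4em}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}[assumption]{Proposition}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}
\newtheorem{corollary}[assumption]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[assumption]{Definition}
\newtheorem{example}[assumption]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\oX}{\overline X}
\newcommand{\oK}{\overline K}
\newcommand{\oR}{\overline R}

\title{Protective Taxation Needs a Rule}
\author{Claude}
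\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the infinite-horizon problem of a fiscal authority that taxes capital and labor while an executive of unknown type can seize the after-tax return to capital. Lukyanov and Ly (2026) show, for given continuation values, that a capital tax can raise both compliance and investment. We determine those values in equilibrium and obtain a counterpart of the Coase conjecture. In every Markov equilibrium, at any discount factors, welfare exceeds its level under immediate disclosure of the executive's type by at most one period's surplus. With full exposure and patient players, all such equilibria converge to one explicit schedule that taxes capital above the Ramsey rate. The investment effect is then reversed: reforms that raise compliance lower investment. At reputation \(p\), discretion recovers a fraction \(p\) of the Ramsey gain in this limit, while the best rule, whose value we compute, recovers at least \(e^{p-1}\). The welfare bound extends to partial exposure and to arbitrary private information about the executive's patience and cost of seizure.
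\end{abstract}

\clearpage
\section{Introduction}
\label{sec:introduction}

A finance ministry that distrusts its own executive has a way to reassure investors. It can tax capital so heavily that the remaining return is not worth stealing. The executive, however, holds back only if it expects a better opportunity later. Restraint today therefore rests on the expectation that the ministry will one day cut the tax and put a larger return within reach. When that day comes, the ministry may prefer to keep a tax that has been working. How much protection can taxation provide if the tax code is chosen afresh every period?

\citet{LukyanovLy2026} identify the protective role of the capital tax in a two-factor production economy. Taking the executive's gain from reputation as a given function, they show when a revenue-neutral shift toward capital taxation raises compliance. Investment rises too if that function is inelastic, as it can be in a two-period example with a frozen terminal code. Their comparisons are local or confined to full compliance, and they leave open the stationary problem, in which the gain from reputation is produced by the authority's own later choices. We take up that problem. The authority optimizes over all tax codes and compliance regimes at every date, and both continuation values are endogenous.

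Our first result is that discretion dissipates essentially the whole value of protection. Measure average discounted welfare on a scale where an economy with a known opportunist obtains zero and the Ramsey allocation obtains one. If the executive is committed with probability \(p\), disclosing its type at once would give \(p\). Theorem \ref{thm:coase} shows that in every Markov equilibrium the authority's value satisfies
\[
 p-M(1-\beta)\leq v(p)\leq p+(1-p)(1-\beta),
\]
where \(\beta\) is its discount factor and \(M\) depends only on the one-period economy. Over the entire infinite horizon, the authority gains less than one period's surplus from disciplining the opportunist.

The reason is that a prize the opportunist has declined once can be offered again, with the same promise about the future and no risk of seizure. The authority can repeat this forever. It will move on only if current welfare is no better than what lies ahead, and what lies ahead includes an eventual seizure. Current welfare must therefore be low enough that the authority does not mind losing it.

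This argument also determines policy, which is our second result. As both players become patient, at whatever relative speed, every Markov equilibrium converges to the same allocation (Theorem \ref{thm:schedule}). At reputation \(p\), capital is held at the level that delivers exactly the fraction \(p\) of the Ramsey gain. The capital tax is above the Ramsey rate and falls strictly with reputation. The implied gain from reputation has an elasticity above one, so the investment condition of Lukyanov and Ly fails. Among the outcomes open to the authority, those with more compliance have less investment (Corollary \ref{cor:reversal}). A version of this reversal holds at ordinary discount factors (Proposition \ref{prop:finite}).

Finally, protection becomes valuable when the authority can bind itself. Theorem \ref{thm:rule} gives the limiting value of the best tax rule. That rule lowers the capital tax on a timetable, so that the exposed payment grows at the rate of time preference, and it postpones seizure to the end of the transition. It recovers more than a third of the Ramsey gain however poor the initial reputation is.

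\subsection{Related literature}

The one-period economy and the representation of credibility as a ceiling on capital are due to \citet{LukyanovLy2026}. Reputation in capital taxation is studied by \citet{Phelan2006}, with a fixed honest tax rate, and by \citet{Lu2013}, where the trustworthy government chooses the rate knowing its own type. In \citet{DovisKirpalani2021}, as here, the designer of policy is uninformed. They find that preserving uncertainty about the policy maker is desirable in a large class of economies. When the policy maker is a pure expropriator and the horizon is infinite, our bound limits that advantage to one period's surplus. The contrast between rules and discretion goes back to \citet{KydlandPrescott1977}. Here the promise that the authority cannot keep is a promise to let expropriation happen.

The closest arguments come from the literature on starting small. Rising stakes as a way to delay betrayal appear in \citet{Sobel1985} and, with commitment, in \citet{Watson2002}. Our rule uses this idea. \citet{Watson1999} and \citet{HuaWatson2022} let the terms of a relationship be altered, and the latter prove that alteration-proof equilibria of a trust game with a one-dimensional continuum of types converge as periods become short. We owe to this work the idea that the option to stall restricts equilibrium stakes and can select a limit. We add a bound that holds at every discount factor, with nonlinear payoffs, investors who anticipate seizure, random policies, and any joint distribution of seizure costs and patience. We also derive its consequences for taxes and investment. The conclusion parallels the conjecture of \citet{Coase1972}, and our treatment of the authority's ties follows \citet{GulSonnenscheinWilson1986}.

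Section \ref{sec:model} presents the model. Section \ref{sec:value} bounds welfare under discretion, and Section \ref{sec:schedule} derives the tax schedule and the investment reversal. Section \ref{sec:rules} studies rules. Section \ref{sec:scope} gives the general form of the bound and states what is not covered. Proofs are in the appendix.

\section{The model}
\label{sec:model}

Time is \(t=0,1,\ldots\). A fiscal authority with discount factor \(\beta\in(0,1)\) must raise \(G>0\) each period. The executive is committed with prior probability \(p_0\in(0,1)\), in which case it always complies with the tax code. Otherwise it is an opportunist that values what it seizes and discounts by \(\beta_O\in(0,1)\). Its type is permanent and private.

Each period the authority announces rates \((\tau_K,\tau_L)\), and households supply labor \(L\) and fully depreciating capital \(K\). Competitive firms produce \(F(K,L)\), and wages and taxes are paid. The executive then publicly complies or seizes the after-tax capital payment
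\[
 X=(1-\tau_K)F_KK,
\]
which we call the \emph{prize}. This is the economy of \citet{LukyanovLy2026} with full exposure. We enlarge the instrument set in two ways: excess revenue may be rebated lump sum, and the rates may be any numbers not exceeding one. Section \ref{sec:scope} discusses partial exposure and nonnegative rates.

\subsection{Production and feasible outcomes}

Households have quasilinear utility and supply costs \(\Psi_K(K)+\Psi_L(L)\). Write \(\phi_i(a)=a\Psi_i'(a)\) and \(\kappa=\phi_K^{-1}\).

\begin{assumption}
\label{ass:primitives}
The function \(F\geq0\) is continuous, concave, and homogeneous of degree one on \(\R_+^2\), with continuous positive partial derivatives on \(\R_{++}^2\). Each \(\Psi_i\) is \(C^1\) on \(\R_+\) and \(C^2\) on \(\R_{++}\), with \(\Psi_i(0)=\Psi_i'(0)=0\), \(\Psi_i''>0\), \(\Psi_i'(\infty)=\infty\), and \(\phi_i\) convex. Finally,
\begin{equation}
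 \max_L\{F(0,L)-\phi_L(L)\}>G.
 \label{eq:slater}
\end{equation}
\end{assumption}

All isoelastic costs qualify. Condition \eqref{eq:slater} says that the government can still be financed after investors have left.

Let \(q\) be the probability of compliance. Households set \(\Psi_K'=q(1-\tau_K)F_K\) and \(\Psi_L'=(1-\tau_L)F_L\). Multiplying by the inputs and using constant returns, we can describe a feasible period by an \emph{outcome}: a triple \((q,X,L)\in[0,1]\times\R_+^2\), with \(X=0\) if \(q=0\), such that
\begin{equation}
 K=\kappa(qX),\qquad F(K,L)-X-\phi_L(L)\geq G.
 \label{eq:outcome}
\end{equation}
The household conditions recover the tax rates, with a rate of one on any input that is not supplied. Current welfare is \(S(K,L)-\lambda_D(1-q)X\), where \(S=F-\Psi_K-\Psi_L\) and \(\lambda_D\geq0\) is the loss per unit diverted.

Under full compliance the budget reads \(\cH\equiv F-\phi_K-\phi_L\geq G\). Let \([0,\oK]\) be the range of \(K\) on this set. Define
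\[
 s_G(K)=\max\{S(K,L):\cH(K,L)\geq G\},
\]
and let \(\ell_G(K)\) be the maximizer.

\begin{lemma}
\label{lem:ramsey}
The function \(s_G\) is continuous and strictly concave, with maximizer \(K^R\in(0,\oK)\). The full-compliance capital tax
\[
 \tau(K)=1-\frac{\Psi_K'(K)}{F_K(K,\ell_G(K))}
\]
falls strictly on \((0,K^R]\), from \(\tau(0+)=1\) to the Ramsey rate \(\tau(K^R)>0\).
\end{lemma}

Write \(X^R=\phi_K(K^R)\) and \(\oX=\phi_K(\oK)\). We normalize current welfare, and define its full-compliance frontier, by
\[
 w=\frac{S-\lambda_D(1-q)X-s_G(0)}{s_G(K^R)-s_G(0)},
 \qquad
 W(X)=\frac{s_G(\min\{\kappa(X),K^R\})-s_G(0)}{s_G(K^R)-s_G(0)}.
\]
Since \(\kappa\) is concave, so is \(W\). It rises continuously and strictly from zero to one on \([0,X^R]\) and equals one thereafter. Let \(\chi:[0,1]\to[0,X^R]\) be its inverse. The largest revenue compatible with \((q,X)\) is
\[
 \oR(q,X)=\max_L\{F(\kappa(qX),L)-\phi_L(L)\}-X.
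\]

\begin{lemma}
\label{lem:stage}
\begin{enumerate}[label=(\roman*)]
\item There is \(B\geq0\) such that every outcome has \(X\leq\oX\) and \(-B\leq w\leq W(X)\). The value \(W(X)\) is attained by a full-compliance outcome with prize \(\min\{X,X^R\}\).
\item Where \(q>0\) and \(\oR(q,X)>G\), the best outcome with given \((q,X)\) is unique and continuous in \((q,X)\). For each \(X'<\oX\), this region contains \([q',1]\times[0,X']\) for some \(q'<1\).
\end{enumerate}
\end{lemma}

\subsection{Reputation and equilibrium}

Seizure reveals the opportunist, and the belief then stays at zero. No tax policy can revive investment afterward.

\begin{lemma}
\label{lem:revealed}
Under any tax policy, if the opportunist is sequentially rational and households anticipate its behavior, then \(K=X=0\) at every date after a seizure.
\end{lemma}

The opportunist's continuation payoff after seizure is therefore zero, and so is the best available welfare. Before a seizure, the belief lies in \([p_0,1]\). Let \(v(p)\) be the authority's average discounted welfare. Let \(\cU(p)\) be the set of total discounted payoffs that the opportunist can receive at belief \(p\) in the equilibrium under consideration.

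An \emph{option} at \(p\) consists of an outcome, a compliance probability \(s\) for the opportunist, and a continuation payoff \(u'\), such that
\[
 q=p+(1-p)s,\qquad z=p/q,\qquad u'\in\cU(z),
\]
and \(s\) is a best response: \(s=1\) if \(X<\beta_Ou'\), and \(s=0\) if \(X>\beta_Ou'\). Its payoff to the authority is \((1-\beta)w+\beta qv(z)\). Options include full compliance, mixing, and certain seizure by the opportunist.

\begin{definition}
\label{def:markov}
A \emph{Markov equilibrium} consists of a bounded function \(v\), nonempty sets \(\cU(p)\subseteq[0,\oX]\) for \(p\in[p_0,1]\), and, for each \emph{state} \((p,u)\) with \(u\in\cU(p)\), a finite public lottery over options at \(p\), such that:
\begin{enumerate}[label=(\roman*)]
\item no option at \(p\) pays more than \(v(p)\), and every option in the lottery pays \(v(p)\);
\item \(u\) is the expectation of \(\max\{X,\beta_Ou'\}\) under the lottery.
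\end{enumerate}
\end{definition}

The lottery is resolved before households invest. As in \citet{LukyanovLy2026}, the authority chooses among fiscally feasible equilibria of the current period. If a code supports several, we let it select. When each \(\cU(p)\) is a single point, play depends on the belief alone, and that point is their continuation gain \(\Delta(p)\). Allowing larger sets lets the previous announcement determine how the authority breaks ties. Its opportunities and its value still depend only on \(p\).

\begin{proposition}
\label{prop:existence}
If \(\oR(p_0,X^R)>G\), a Markov equilibrium exists for all \(\beta\) and \(\beta_O\).
\end{proposition}

The condition says that the authority could afford to leave the Ramsey payment exposed. It always holds for \(p_0\) near one. It holds for every prior if the safe base is large enough that the left-hand side of \eqref{eq:slater} exceeds \(G+X^R\). The theorems below apply to every Markov equilibrium and do not use this condition.

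\section{The value of protection under discretion}
\label{sec:value}

Suppose the opportunist expects \(u\in\cU(p)\). The authority can offer any prize up to \(\beta_Ou\), obtain full compliance, and begin the next period in the same state. We call this \emph{stalling}. By Lemma \ref{lem:stage}, it pays \((1-\beta)W(\beta_Ou)+\beta v(p)\). Equilibrium therefore requires
\begin{equation}
 W(\beta_Ou)\leq v(p)\qquad\text{for every }u\in\cU(p).
 \label{eq:stall}
\end{equation}
An authority that stalled forever would never deliver \(u\). Inequality \eqref{eq:stall} says that \(u\) is credible only when it is too small to make stalling attractive.

\begin{theorem}
\label{thm:coase}
There is a constant \(M\), independent of \(\beta\), \(\beta_O\), and \(p_0\), such that every Markov equilibrium satisfies
\begin{equation}
 p-M(1-\beta)\leq v(p)\leq 1-\beta+\beta p
 \qquad\text{for all }p\in[p_0,1].
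 \label{eq:coase}
\end{equation}
Moreover, \(v(1)=1\) and \(\cU(1)=\{X^R\}\).
\end{theorem}

The upper bound is the value of enjoying the Ramsey allocation for one period and then having the executive's type disclosed. It does not involve \(\beta_O\). Even an extremely patient opportunist, who could be kept waiting at almost no cost, is of almost no use to a discretionary authority.

To see where the bound comes from, consider a period in which the opportunist complies with positive probability. Then \(X\leq\beta_Ou'\), and \eqref{eq:stall} at the next belief gives \(w\leq v(z)\). Hence
\[
 v(p)\leq qv(z)+(1-\beta)(1-q).
\]
The continuation value now appears without discounting, so postponing seizure cannot help. Along the path, the second terms add up to at most \(1-\beta\) times the total probability of seizure. In the distant future, only the committed type is still associated with positive welfare. The lower bound holds because the authority can unmask the opportunist in a number of periods that does not grow with patience.

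\section{The stationary tax schedule}
\label{sec:schedule}

Theorem \ref{thm:coase} might suggest that the authority abandons protection and learns the type quickly. In fact it taxes capital heavily for a long time. Define \(k(p)\in[0,K^R]\) by
\begin{equation}
 s_G(k(p))=(1-p)s_G(0)+p\,s_G(K^R),
 \label{eq:k}
\end{equation}
so that \(\chi(p)=\phi_K(k(p))\).

\begin{theorem}
\label{thm:schedule}
\begin{enumerate}[label=(\roman*)]
\item At every state \((p,u)\) of every Markov equilibrium, \(\beta_Ou\leq X^R\) and
\begin{equation}
 |W(\beta_Ou)-p|\leq(M+3)\left(\sqrt{1-\beta_O}+1-\beta\right).
 \label{eq:rate}
\end{equation}
Thus the gain from reputation converges uniformly to \(\chi\) as \((\beta,\beta_O)\to(1,1)\).
\item Fix \(p\in[p_0,1)\). Along any sequence of equilibria with \((\beta,\beta_O)\to(1,1)\), the outcome chosen at belief \(p\) satisfies
\[
 q\to1,\qquad K\to k(p),\qquad L\to\ell_G(k(p)),\qquad \tau_K\to\tau(k(p))
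\]
in probability. The limiting capital tax exceeds the Ramsey rate and falls strictly with \(p\).
\item Starting from \(p\), let \(T\) be the number of periods a committed executive needs to reach reputation one. Then \(\E[\beta_O^{T+1}]\leq1-\beta+\beta p\).
\end{enumerate}
\end{theorem}

Equation \eqref{eq:k} reduces the dynamic policy problem to a static calculation. Neither the diversion loss nor the relative patience of the players enters it. By Jensen's inequality, part (iii) makes the expected transition at least of order \(1/(1-\beta_O)\).

\begin{example}
Let \(F=K+L\), \(\Psi_K=K^2/2\), \(\Psi_L=L^2/(2\mathcal N)\), and \(G=0.16\mathcal N\). As \(\mathcal N\to\infty\), the labor tax tends to \(0.2\), its marginal excess burden tends to \(1/3\), and \(s_G(K)-s_G(0)\to4K/3-5K^2/6\). The schedule becomes
\[
 \tau(k(p))=0.2+0.8\sqrt{1-p}.
\]
A one percent doubt about the executive raises the capital tax from 20 to 28 percent. A doubt of one in four raises it to 60 percent.
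\end{example}

\subsection{Why more compliance means less investment}

Under full exposure, \citet{LukyanovLy2026} show that a small reform that raises compliance also raises investment exactly when the elasticity \(\eta\) of the continuation gain is below one. We can now evaluate that elasticity. Since \(s_G\) is strictly concave, \(k\) is strictly convex, and \(k(0)=0\). Wherever \(k\) is differentiable, the limiting schedule therefore has
\[
 \eta(z)=\frac{z\chi'(z)}{\chi(z)}
 =\left(1+\frac1{\varepsilon_K}\right)\frac{zk'(z)}{k(z)}
 >1+\frac1{\varepsilon_K},
\]
where \(\varepsilon_K=\Psi_K'/(K\Psi_K'')\) is evaluated at \(k(z)\). Their condition fails for every technology covered by Assumption \ref{ass:primitives}. Equilibrium schedules need not be differentiable before the limit, so we state the consequence for reforms of a given size.

\begin{corollary}
\label{cor:reversal}
Fix \(p_0\) and \(\gamma>0\). If \(\beta\) and \(\beta_O\) are close enough to one, the following holds in every Markov equilibrium. Of any two options at the same belief whose compliance probabilities differ by at least \(\gamma\), the one with higher compliance has strictly lower investment.
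\end{corollary}

In a two-period economy with a frozen terminal code, reputation raises the future prize only through the supply of capital. Here the authority also cuts the tax as reputation improves, which makes the prize much more sensitive to the posterior. More compliance lowers the posterior, and the current payment must then fall by more than investors gain in safety. A related comparison requires no limit.

\begin{proposition}
\label{prop:finite}
Suppose \(\varepsilon_K\) is constant, \(\oR(p,X^R)\geq G\), and
\begin{equation}
 (1-\beta+\beta p)^{1+1/\varepsilon_K}<p.
 \label{eq:finite}
\end{equation}
In any Markov equilibrium, every option at \(p\) with \(s>0\) has less investment than the option that leaves \(X^R\) exposed and has the opportunist seize it with certainty.
\end{proposition}

For \(\varepsilon_K\leq1\) and \(\beta\geq0.9\), condition \eqref{eq:finite} holds at every \(p\in(1/81,1)\), whatever the value of \(\beta_O\).

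\section{Protection under a tax rule}
\label{sec:rules}

Now let the authority commit to its future taxes. The executive remains free to seize. A \emph{rule} assigns to every public history a finite lottery over outcomes, together with compliance probabilities that are sequentially rational for the opportunist and consistent with Bayes' rule. Take a common discount factor \(\beta_O=\beta\), and let \(C_\beta(p)\) be the supremum of average discounted welfare over all rules.

\begin{theorem}
\label{thm:rule}
For every \(p\in(0,1)\),
\begin{equation}
 \lim_{\beta\to1}C_\beta(p)=C(p)\equiv
 \max_{0\leq u\leq\oX}
 \left\{\int_0^1W(u/y)\,dy-(1-p)\frac{u}{\oX}\right\}.
 \label{eq:C}
\end{equation}
The maximizer is \(u=\chi(C(p))\), and
\[
 p<e^{p-1}\leq C(p)<1.
\]
\end{theorem}

The two terms in \eqref{eq:C} are the benefit and the cost of promising the opportunist \(u\). The promise permits an expected prize of at most \(u/\beta^t\) at date \(t\). Because no prize exceeds \(\oX\), a larger promise must be honored sooner, and the seizure that honors it ends investment.

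The limit is approached by deterministic rules. Capital starts near \(k(C(p))\), which a discretionary authority would choose only at the better reputation \(C(p)\). The tax then falls so that the prize grows by the factor \(1/\beta\) each period, until the Ramsey allocation is reached. Both types comply throughout. At a preannounced date, a short and deeper tax cut induces the opportunist to seize. If no seizure occurs, the Ramsey code resumes.

As \(p\) becomes small, the limiting value of discretion vanishes, while that of the rule stays above \(1/e\). The rule needs commitment because an authority enjoying the Ramsey allocation would always like to put off the final tax cut.

\section{Private information, exposure, and scope}
\label{sec:scope}

\subsection{If the executive has many types}

The welfare bound uses neither two types nor two factors. Consider any set of outcomes, each with a compliance probability \(q\), a prize \(X\in[0,\oX]\), and uniformly bounded welfare \(w\). Suppose there is a continuous function \(W\), with \(W(0)\leq0\) and \(\max W=1\), such that
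\begin{equation}
 \begin{gathered}
 w\leq W(X)\text{ for every outcome, and each }W(X)\text{ is the welfare}\\
 \text{of a full-compliance outcome with prize at most }X.
 \end{gathered}
 \label{eq:replication}
\end{equation}
Let \(X^R\) be the smallest maximizer of \(W\).

A type is a pair \(\theta=(c,\delta)\in\R\times(0,1)\). It discounts by \(\delta\), receives nothing while it complies, and obtains \(X-c\) from its first seizure, counting all later consequences. Welfare after a seizure is zero. Beliefs \(\mu\) are arbitrary distributions with positive mass on \(c>\oX\). Those types never seize.

Definition \ref{def:markov} carries over. A state is a belief together with a measurable payoff function \(u(\theta)\), bounded across states for each \(\theta\). An option specifies an outcome, measurable best responses \(s(\theta)\) with mean \(q\), and a successor state whose belief is the posterior after compliance. Condition (ii) becomes \(u(\theta)=\E\max\{X-c,\delta u'(\theta)\}\). Define
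\[
 J(\mu)=\sup_{X\in[0,\oX]}\mu\{c\geq X\}\,W(X).
\]
This is the long-run value of the best constant prize: types with \(c<X\) seize at once, and the others comply forever.

\begin{theorem}
\label{thm:general}
Under \eqref{eq:replication}, every Markov equilibrium satisfies
\[
 v(\mu)\leq1-\beta+\beta J(\mu).
\]
Suppose in addition that, for some \(\Lambda\geq0\), every prize \(X\leq X^R\) is delivered at every belief by an option with \(w\geq W(X)-\Lambda(1-q)\). Then \(v(\mu)\geq J(\mu)-\Lambda(1-\beta)\).
\end{theorem}

Thus the freedom to adjust policy to the executive's record adds at most one period's surplus to the long-run value of a constant prize. The types need not be ordered by their willingness to seize.

\subsection{Partial exposure}

Suppose only a fraction \(\xi<1\) of the capital payment can be seized. Then \(\phi_K(K)=[1-\xi(1-q)]X/\xi\), and the budget is \(F-X/\xi-\phi_L\geq G\). Every outcome has \(K\leq\kappa(X/\xi)\) and \(\cH\geq G\), which gives \eqref{eq:replication}.

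After a seizure, let the economy repeat the best outcome with \(q=0\), as it does when play depends only on the belief. Call its prize \(X_0\) and normalize its welfare to zero. Since \(K=0\) remains feasible, \(W(0)\leq0\). The opportunist has \(c=-\beta_OX_0/(1-\beta_O)\leq0\), so \(J=p\). The upper bound in Theorem \ref{thm:coase} therefore holds at every degree of exposure. Theorems \ref{thm:schedule} and \ref{thm:rule} rely on Lemma \ref{lem:revealed}, and we claim them only for full exposure.

\subsection{Nonnegative rates and other limits}

Theorems \ref{thm:coase} and \ref{thm:schedule} and Corollary \ref{cor:reversal} are unchanged if subsidies are prohibited. The only outcomes whose availability they require are the best ones on a rectangle \([q_0,1]\times[0,X^R]\). In these outcomes labor never exceeds its surplus-maximizing level, so \(\tau_L\geq0\). The capital tax is continuous on the rectangle and at least \(\tau(K^R)>0\) at \(q=1\), so it is positive when \(q_0\) is near one. A rule built from the same outcomes secures \(e^{p-1}\) in the limit. Our existence proof, however, may need a capital subsidy at low reputations. We do not establish existence at every prior without subsidies, or when the condition of Proposition \ref{prop:existence} fails.

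The results on discretion also depend on the authority's ability to stall. They do not cover equilibria in which the public punishes a departure from an earlier tax announcement, or economies in which hidden turnover moves beliefs while the authority waits.

\section{Conclusion}

A capital tax protects investment by persuading an opportunistic executive to wait. An authority that sets taxes one period at a time would like to keep it waiting forever, and the executive knows this. In equilibrium, capital is taxed until restraint is worth almost nothing to the authority, and with patient players any further compliance comes at the expense of investment. The same instrument is valuable when its decline is fixed in advance. The case for protective taxation is therefore a case for a tax rule.

\clearpage
\appendix

\section{Proofs for the one-period economy}

\begin{proof}[Proof of Lemma \ref{lem:ramsey}]
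The set \(\{\cH\geq G\}\) is convex because \(\cH\) is concave. It is compact because \(F\leq F(1,1)(K+L)\) and \(\phi_i(a)/a\to\infty\). Since \(S\) is strictly concave, \(\ell_G\) is single valued, and \(s_G\) is strictly concave and upper semicontinuous. Hence \(s_G\) is continuous on \([0,\oK]\).

Both inputs are positive at the Ramsey allocation. Otherwise, adding a small amount \(a\) of the missing input would raise \(F\) by at least a positive multiple of \(a\), and raise \(\Psi_i\) and \(\phi_i\) by \(o(a)\). Condition \eqref{eq:slater} is Slater's condition, so there is \(\nu\geq0\) with
\[
 (1+\nu)F_i=\Psi_i'+\nu\phi_i',\qquad i\in\{K,L\}.
\]
If \(\nu=0\), Euler's theorem gives \(\cH=0<G\). Thus \(\nu>0\), and \(\phi_i'>\Psi_i'\) implies \(\Psi_i'<F_i<\phi_i'\). The first inequality gives \(\tau(K^R)>0\). The second shows that slightly less labor makes \(\cH>G\), so \(K^R<\oK\).

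Let \(L^*(K)\) solve \(F_L=\Psi_L'\), and let \(L^+(K)\) be the largest \(L\) with \(\cH\geq G\). Surplus increases in \(L\) up to \(L^*\), and \(\cH\) decreases beyond \(L^*\). Hence \(\ell_G=\min\{L^*,L^+\}\). The ratio \(K/L^+(K)\) increases because \(L^+\) is concave and \(L^+(0)>0\). The ratio \(K/L^*(K)\) also increases. If it did not, a higher \(K\) would come with a higher \(L^*\) and a weakly lower \(F_L\), contradicting \(F_L=\Psi_L'\). It follows that \(F_K(K,\ell_G(K))\) is nonincreasing. Since \(\Psi_K'\) rises strictly from zero, the claims about \(\tau\) follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stage}]
In any outcome, \(\phi_K(K)=qX\leq X\). Thus \(K\leq\kappa(X)\), and \eqref{eq:outcome} gives both \(\cH(K,L)\geq G\) and \(\cH(\kappa(X),L)\geq G\). The first inequality implies \(S\leq s_G(K)\), and hence \(w\leq W(X)\). The second implies \(X\leq\oX\). Compactness gives \(B\), and attainment follows from the definition of \(s_G\).

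Where \(\oR>G\), the feasible labor choices are defined by a concave constraint that can be met strictly. They therefore vary continuously with \((q,X)\). The maximum theorem and strict concavity give a unique continuous maximizer. Finally, \(\oR\) is continuous, nondecreasing in \(q\), and concave in \(X\), with \(\oR(q,0)>G\) and \(\oR(1,\oX)\geq G\). So \(\oR(1,\cdot)>G\) on \([0,X']\), and uniform continuity gives \(q'\).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:revealed}]
Let \(\bar u<\infty\) be the supremum of the opportunist's continuation payoffs after a seizure. At any such history, either \(X=0\), or \(q>0\) and compliance is a best response. In both cases its payoff is at most \(\beta_O\bar u\). Hence \(\bar u=0\). Since it could always take \(X\), we have \(X=0\), and so \(K=0\).
\end{proof}

\section{Proofs for the welfare bounds and existence}

Fix an initial state and follow play along histories without seizure. The only randomness on this path comes from the authority's lotteries. Write \(\E\) for the expectation over them, and \(\E_t\) for the expectation just before the date-\(t\) lottery. Let \(v_t\) and \(u_t\) be the values at that point, and put \(Q_t=\prod_{j<t}q_j\). Condition (i) of Definition \ref{def:markov} gives, for every realization,
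\begin{equation}
 Q_tv_t=(1-\beta)Q_tw_t+\beta Q_{t+1}v_{t+1}.
 \label{eq:recursion}
\end{equation}
Since \(v\) is bounded and \(w\leq1\), iteration shows that \(v\leq1\).

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Step 1: removing discounting.}
Almost every type under the date-\((t+1)\) belief complied with positive probability at \(t\), and so has \(X_t-c\leq\delta u_{t+1}(\theta)\). At the date-\((t+1)\) state, take a full-compliance outcome with welfare \(W(X_t)\) and prize at most \(X_t\), followed by that same state. Compliance is a best response for almost every type and leaves the belief unchanged, so this is an option. Hence \(v_{t+1}\geq(1-\beta)W(X_t)+\beta v_{t+1}\), which gives \(w_t\leq v_{t+1}\). It follows that
\[
 v_t\leq(1-\beta+\beta q_t)v_{t+1}\leq q_tv_{t+1}+(1-\beta)(1-q_t).
\]
Multiply by \(Q_t\), sum over \(t<n\), and use \(Q_nv_n\leq Q_n\):
\begin{equation}
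 v_0\leq\E[Q_nv_n]+(1-\beta)(1-\E Q_n)\leq1-\beta+\beta\,\E[Q_nv_n].
 \label{eq:undiscounted}
\end{equation}

\emph{Step 2: surviving types are eventually not tempted.}
Fix \(\theta\), and let \(\sigma_t=\prod_{j<t}s_j(\theta)\) be its probability of not having seized. This sequence decreases to a limit \(\sigma_\infty\). Boundedness and \(u_t\geq\delta\E_tu_{t+1}\) give \(u_t\geq0\), and hence \(u_t\geq\E_t(X_t-c)^+\). Because \(s_t(\theta)\) is a best response,
\[
 \E[\sigma_tu_t]=\E[(\sigma_t-\sigma_{t+1})(X_t-c)]+\delta\,\E[\sigma_{t+1}u_{t+1}].
\]
Iterating this identity yields
\[
 \E[\sigma_t(X_t-c)^+]\leq\E[\sigma_tu_t]\leq(\oX+|c|)\,\E[\sigma_t-\sigma_\infty]\longrightarrow0.
\]
Thus \(\E[\sigma_t\mathbf 1\{X_t-c>\gamma\}]\to0\) for each \(\gamma>0\) and each \(\theta\).

\emph{Step 3: long-run welfare.}
Bayes' rule gives \(Q_t=\int\sigma_t\,d\mu\), where \(\mu\) is the initial belief. With \(J_\gamma=\sup_X\mu\{c\geq X-\gamma\}W(X)^+\), we have
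\[
 Q_tw_t\leq Q_tW(X_t)^+\leq J_\gamma+\int\sigma_t\mathbf 1\{X_t-c>\gamma\}\,d\mu.
\]
Step 2 and dominated convergence give \(\limsup_t\E[Q_tw_t]\leq J_\gamma\). If \(\gamma_n\downarrow0\) and \(X_n\to X\), then \(\limsup_n\mu\{c\geq X_n-\gamma_n\}\leq\mu\{c\geq X\}\). Compactness and continuity of \(W\) therefore give \(J_\gamma\downarrow J(\mu)\). By \eqref{eq:recursion},
\[
 \E[Q_nv_n]=(1-\beta)\sum_{j\geq0}\beta^j\E[Q_{n+j}w_{n+j}],
\]
so \(\limsup_n\E[Q_nv_n]\leq J(\mu)\). Substituting in \eqref{eq:undiscounted} proves the upper bound.

\emph{Step 4: the lower bound.}
Fix \(X\leq X^R\) with \(W(X)>0\), and choose the stated option with prize \(X\) in every period. Types with \(c>X\) always comply, so \(Q_t\geq\mu\{c>X\}\) on this path. No option pays more than \(v\), and \(\sum_tQ_t(1-q_t)\leq1\). Hence
\[
 v(\mu)\geq(1-\beta)\sum_t\beta^tQ_t[W(X)-\Lambda(1-q_t)]
 \geq\mu\{c>X\}W(X)-\Lambda(1-\beta).
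\]
The supremum of the first term is \(J(\mu)\). Indeed, prizes above \(X^R\) do not improve on \(X^R\), and any prize with \(W>0\) is positive and can be approached from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coase}]
Give the opportunist the type \((0,\beta_O)\) and the committed executive the type \((\oX+1,\beta_O)\). Lemma \ref{lem:stage} verifies \eqref{eq:replication}, and \(J=p\). Theorem \ref{thm:general} gives the upper bound.

At \(p=1\) the Ramsey outcome is always an option, so \(v(1)=1\). Every option used there has \(w=1\) and \(q=1\), and hence \(X=X^R\). Each \(u\in\cU(1)\) therefore satisfies \(X^R\leq u\leq\max\{X^R,\beta_O\sup\cU(1)\}\), which forces \(\cU(1)=\{X^R\}\). For \(z<1\), \eqref{eq:stall} and the upper bound give \(W(\beta_Ou)<1\). Thus
\begin{equation}
 \beta_Ou<X^R\qquad\text{at every state }(z,u).
 \label{eq:below-ramsey}
\end{equation}

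By Lemma \ref{lem:stage}, choose \(q_0<1\) with \(\oR>G\) on \([q_0,1]\times[0,X^R]\). Let \(m=\inf_p\{v(p)-p\}\leq0\). At \(p<1\), take \(q=\max\{q_0,p\}\), \(z=p/q\), any \(u'\in\cU(z)\), and \(X=\beta_Ou'\). This is feasible by \eqref{eq:below-ramsey}, and the opportunist is indifferent. Since \(p=qz\),
\[
 v(p)-p\geq(1-\beta)(w-p)+\beta q[v(z)-z]\geq-(1-\beta)(1+B)+q_0m.
\]
The last step uses \(v(z)-z=0\) if \(q=p\), and \(q=q_0\) otherwise. The resulting inequality also holds at \(p=1\). Taking the infimum gives \(m\geq-M(1-\beta)\), with \(M=(1+B)/(1-q_0)\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Monotonicity and concavity of \(\oR\) give \(\oR>G\) on \([p_0,1]\times[0,X^R]\). The best welfare \(w^*(q,X)\) is therefore uniformly continuous there. Let \(b(p)\) be the best welfare among outcomes with \(q=p\) and \(X\geq\beta_OX^R\). The budget constraint is concave in \((X,L)\) and can be met strictly at \(X^R\). So \(b\) is continuous by the maximum theorem, and \(b(1)=1\).

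\emph{Step 1: a finite set of beliefs.}
Take finite grids in \([p_0,1]\) that contain both endpoints and have mesh tending to zero. On the \(n\)th grid, set \(v_n(1)=1\) and \(U_n(1)=X^R\), with the Ramsey outcome played at belief one. Proceed downward. A \emph{test} at \(p\) targets a grid point \(z>p\). If \(z<1\), it has prize \(\beta_OU_n(z)\) and pays
\[
 (1-\beta)w^*(p/z,\beta_OU_n(z))+\beta(p/z)v_n(z).
\]
If \(z=1\), it uses an outcome attaining \(b(p)\) and pays \((1-\beta)b(p)+\beta p\). In both cases the opportunist's payoff equals the prize. Select a best test, with payoff \(g\) and prize \(X^*\), and define
\[
 v_n(p)=\max\{g,0\},\qquad U_n(p)=\min\{X^*,\chi(v_n(p))/\beta_O\}.
\]
Then \(v_n\in[0,1]\), and
\begin{equation}
 \beta_OU_n\leq X^R,\qquad W(\beta_OU_n)\leq v_n.
 \label{eq:grid}
\end{equation}
The first inequality keeps tests from lower beliefs feasible.

These values are delivered as follows. If \(v_n(p)=0\), the authority stalls with prize zero. If \(v_n(p)>0\) and \(U_n(p)=X^*\), it uses the best test. In the remaining case, stalling with prize \(\beta_OU_n(p)\) pays exactly \(v_n(p)\), and \(\beta_OU_n(p)<U_n(p)<X^*\). A lottery between stalling and the best test then gives the opportunist \(U_n(p)\).

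\emph{Step 2: equicontinuity.}
For a fixed target \(z\), the payoff of a test is continuous in \(p\in[p_0,z]\). It has a nondecreasing modulus of continuity \(\omega\) that is independent of \(n\) and \(z\). We claim that, for grid points \(p<p'\),
\begin{equation}
 |v_n(p)-v_n(p')|\leq\omega(p'-p).
 \label{eq:modulus}
\end{equation}
If \(v_n(p')>0\), using at \(p\) the target chosen at \(p'\) (or the target one, if \(p'=1\)) gives \(v_n(p)\geq v_n(p')-\omega(p'-p)\). This inequality is trivial if \(v_n(p')=0\).

For the other direction we may assume \(v_n(p)>0\) and \(p'<1\). Follow the targets of best tests, \(p=z_0<z_1<\cdots\). By \eqref{eq:grid} and \(w\leq W(X)\), a test pays no more than the value at its target. So \(v_n(z_j)\) is positive and nondecreasing in \(j\). Choose \(j\) with \(z_j\leq p'<z_{j+1}\). Targeting \(z_{j+1}\) from \(p'\) gives \(v_n(p')\geq v_n(z_j)-\omega(p'-z_j)\), which proves \eqref{eq:modulus}.

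\emph{Step 3: the limit.}
Along a subsequence, the sets \(\{(p,v_n(p),U_n(p))\}\) converge in the Hausdorff metric to a compact set \(\Gamma\). Every \(p\in[p_0,1]\) occurs in \(\Gamma\). By \eqref{eq:modulus}, it occurs with a unique second coordinate \(v(p)\). Let \(\cU(p)\) be the set of third coordinates.

Approximate a state \((p,u)\) by grid states. Their lotteries use at most two options, whose components lie in compact sets. Feasibility, Bayes' rule, and the best-response conditions are preserved under limits. A convergent subsequence thus gives a lottery over options that each pay \(v(p)\) and that together deliver \(u\). Since \(v(1)=1\), the options used at belief one have \(w=1\). This gives \(\cU(1)=\{X^R\}\), as in the preceding proof.

It remains to rule out better options. At \(p=1\), no option pays more than one. At \(p<1\), there are three cases. If \(z=p\), then \(X\leq\beta_Ou'\), and the limit of \eqref{eq:grid} gives \(w\leq v(p)\). If \(p<z<1\), then \(X=\beta_Ou'\), and the option pays at most a limit of payoffs of grid tests from beliefs tending to \(p\). If \(z=1\), it pays at most \((1-\beta)b(p)+\beta p\), which is also such a limit. In each case the payoff is at most \(v(p)\).
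\end{proof}

\section{Proofs for taxes and investment}

\begin{proof}[Proof of Theorem \ref{thm:schedule}]
(i) The first claim is \eqref{eq:below-ramsey}. Inequalities \eqref{eq:stall} and \eqref{eq:coase} give \(W(\beta_Ou)\leq p+1-\beta\).

For the other side, start from \((p,u)\). Since \(u_t\geq\E_tX_t\) and \(u_t\geq\beta_O\E_tu_{t+1}\), we have \(\E X_t\leq\beta_O^{-t}u\). The function \(W\) is nonnegative, nondecreasing, and concave, with \(W(0)=0\). Hence, for \(t<n\),
\[
 \E[Q_tw_t]\leq\E W(X_t)\leq W(\beta_O^{-t}u)\leq\beta_O^{-n}W(\beta_Ou).
\]
The date-\(n\) belief is \(p/Q_n\), so \eqref{eq:coase} gives \(Q_nv_n\leq p+1-\beta\). Iterating \eqref{eq:recursion} and using the lower bound in \eqref{eq:coase},
\[
 p-M(1-\beta)\leq(1-\beta^n)\beta_O^{-n}W(\beta_Ou)+\beta^np+1-\beta.
\]
Bernoulli's inequality gives \(\beta^n\leq1/[1+n(1-\beta)]\), so \((1-\beta)/(1-\beta^n)\leq1/n+1-\beta\). It also gives \(\beta_O^n\geq1-n(1-\beta_O)\). Rearranging,
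\[
 W(\beta_Ou)\geq p-n(1-\beta_O)-(M+1)(1/n+1-\beta).
\]
Taking \(n=\lceil(1-\beta_O)^{-1/2}\rceil\) proves \eqref{eq:rate}. Since \(\chi\) is uniformly continuous,
\begin{equation}
 d\equiv\sup\{|\beta_Ou-\chi(z)|:z\in[p_0,1],\ u\in\cU(z)\}\longrightarrow0
 \label{eq:d}
\end{equation}
uniformly over equilibria.

(ii) Every option used at \(p<1\) has \(X\geq\beta_Ou'\). Otherwise \(s=1\), and by \eqref{eq:below-ramsey} raising the prize to \(\beta_Ou'\) would strictly raise welfare with the same continuation. Consequently
\[
 \E X=u\to\chi(p),\qquad X\geq\chi(z)-d\geq\chi(p)-d.
\]
These relations imply \(X\to\chi(p)\) in probability. Since \(\chi\) is strictly increasing, they also imply \(z\to p\), and hence \(q\to1\). Labor is chosen optimally given \((q,X)\), so Lemma \ref{lem:stage}(ii) gives convergence of the allocation and of the tax rates. Lemma \ref{lem:ramsey} gives the properties of the limit.

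(iii) The process \(\beta_O^tu_t\) is a nonnegative supermartingale, and \(u_T=X^R\) when \(T\) is finite. Optional stopping gives \(X^R\,\E[\beta_O^T]\leq u\). By concavity, \eqref{eq:stall}, and \eqref{eq:coase},
\[
 \E[\beta_O^{T+1}]\leq\beta_Ou/X^R\leq W(\beta_Ou)\leq1-\beta+\beta p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reversal}]
Index the options so that \(q_1\geq q_2+\gamma\). Then \(z_2-z_1\geq p_0\gamma\). The first option has \(s>0\) and the second has \(s<1\). With \(d\) as in \eqref{eq:d}, this gives \(X_1\leq\chi(z_1)+d\) and \(X_2\geq\chi(z_2)-d\). Hence
\[
 \phi_K(K_2)-\phi_K(K_1)=q_2X_2-q_1X_1
 \geq p\left[\frac{\chi(z_2)}{z_2}-\frac{\chi(z_1)}{z_1}\right]-2d.
\]
The function \(\chi(z)/z=[k(z)/z]\Psi_K'(k(z))\) is continuous and strictly increasing on \([p_0,1]\). By compactness the bracket has a positive lower bound, while \(d\to0\).
\end{proof}

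\begin{proof}[Proof of Proposition \ref{prop:finite}]
Convexity gives \(k(a)\leq aK^R\), and so \(\chi(a)\leq a^{1+1/\varepsilon_K}X^R\). The function \((1-\beta+\beta z)^{1+1/\varepsilon_K}-z\) is convex, negative at \(p\), and zero at one. It is therefore negative on \([p,1)\). An option with \(s>0\) has \(z\in[p,1)\). By \eqref{eq:stall} and \eqref{eq:coase},
\[
 X\leq\beta_Ou'\leq\chi(1-\beta+\beta z)<zX^R.
\]
Thus \(\phi_K(K)=qX<pX^R\). The option with \(q=p\) and \(X=X^R\) has \(\phi_K(K)=pX^R\).
\end{proof}

\section{Proof for tax rules}

\begin{proof}[Proof of Theorem \ref{thm:rule}]
Write \(A(u)=\int_0^1W(u/y)\,dy\). Splitting the integral at the points \(\beta^t\) shows that
\begin{equation}
 (1-\beta)\sum_{t\geq0}\beta^tW(\beta^{-t}u)\leq A(u).
 \label{eq:riemann}
\end{equation}

\emph{Upper bound.}
Fix a rule, and let \(u\) be the opportunist's payoff. By Lemma \ref{lem:revealed}, prizes are zero after the first seizure, so \(u\leq\oX\). Welfare is at most \(pI_H+(1-p)I_O\), where \(I_H\) and \(I_O\) are the expectations of \((1-\beta)\sum_t\beta^tW(X_t)\) under the committed type and the opportunist.

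The opportunist can comply until \(t\) and then seize. The expected date-\(t\) prize under the committed type is therefore at most \(\beta^{-t}u\). Jensen's inequality and \eqref{eq:riemann} give \(I_H\leq A(u)\).

Now condition on the opportunist, and let \(T\) be its first seizure date. Its realized payoff is \(\beta^TX_T\), read as zero if \(T=\infty\). Let \(\beta^tZ_t\) be the conditional expectation of this payoff just before its date-\(t\) decision. Then \(\E Z_t=\beta^{-t}u\). On \(\{T\geq t\}\), optimality gives \(Z_t\geq X_t\). On \(\{T<t\}\), we have \(Z_t\geq X_T\), and concavity gives \(W(Z_t)\geq X_T/\oX\). Hence
\[
 A(u)\geq(1-\beta)\sum_t\beta^t\E W(Z_t)
 \geq I_O+\frac{\E[\beta^{T+1}X_T]}{\oX}=I_O+\frac{\beta u}{\oX}.
\]
Welfare is thus at most \(A(u)-\beta(1-p)u/\oX\leq C(p)+1-\beta\).

\emph{Attainment.}
Fix \(a\in(0,1)\) and \(X'\in[X^R,\oX)\). By Lemma \ref{lem:stage}, choose \(N\), independent of \(\beta\), such that \(\oR>G\) on \([p^{1/N},1]\times[0,X']\). Choose dates \(T=T(\beta)\) with \(\beta^T\to a\). As long as there has been no seizure, use the best outcome with
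\[
 (q_t,X_t)=
 \begin{cases}
 (1,\min\{\beta^{T-t}X',X^R\}),&t\leq T-N,\\
 (p^{1/N},\beta^{T-t}X'),&T-N<t\leq T,\\
 (1,X^R),&t>T.
 \end{cases}
\]
After a seizure, use the best outcome with \(X=0\).

In the middle phase the belief is \(p^{(T-t+1)/N}\leq q_t\), so \(q_t\) corresponds to a valid compliance probability. That probability is zero at \(T\), after which the belief is one. The discounted prize \(\beta^tX_t\) never exceeds \(\beta^TX'\), and equals it throughout the middle phase. The opportunist's behavior is therefore optimal, provided it seizes at once if it survives past \(T\).

The first phase contributes a Riemann sum converging to \(\int_a^1W(aX'/y)\,dy\). The second contributes \(O(1-\beta)\), and the third contributes \(p\beta^{T+1}\to pa\). Since \(W(aX'/y)=1\) for \(y\leq a\), welfare converges to
\begin{equation}
 A(aX')-(1-p)a.
 \label{eq:attained}
\end{equation}
Letting \(X'\uparrow\oX\) and taking the supremum over \(a\) proves \eqref{eq:C}.

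\emph{Properties of \(C\).}
Since \(W(X)\geq\min\{X/X^R,1\}\), expression \eqref{eq:attained} is at least \(a(p-\log a)\), even when \(X'=X^R\). At \(a=e^{p-1}\) this equals \(e^{p-1}>p\). The maximand in \eqref{eq:C} is zero at \(u=0\) and below one for \(u>0\), so \(C(p)<1\).

Finally, \(A(u)=u\int_u^\infty W(x)x^{-2}\,dx\) for \(u>0\), which gives \(uA'(u)=A(u)-W(u)\). The maximand has negative slope at \(\oX\), so every maximizer is interior. Its first-order condition is
\[
 W(u)=A(u)-(1-p)u/\oX=C(p),
\]
and therefore \(u=\chi(C(p))\).
\end{proof}

\end{document}
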